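\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\med}{med}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hG}{\widehat{\mathcal{G}}}
\newcommand{\wM}{\widehat{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Medians in median graphs in linear time: a short proof]{Medians in
median graphs and their cube complexes in linear time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'en\'eteau, Chalopin, Chepoi, and Vax\`es proved that the
$\Theta$-classes and the median set of a vertex-weighted median graph can
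be computed in linear time. Their proof depends on a long analysis of
Lexicographic Breadth First Search (LexBFS). We give a short proof that
uses an ordinary breadth first search. A vertex with one predecessor
receives a new label, and any other vertex inherits the largest label of
its predecessors. Joining each vertex to its predecessor of smallest label
gives a spanning tree, and two passes over this tree evaluate the median
function at all vertices. We also obtain their linear time bound for
medians in $\ell_1$-cube complexes. Finally, although the algorithms no
longer need it, we give a short proof of their theorem that every LexBFS
ordering of a median graph has the fellow traveler property.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{median problem} asks for the points of a metric space that
minimize a weighted sum of distances to given terminals. In a graph with
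$n$ vertices and $m$ edges it can be solved in $O(nm)$ time by searching
from every vertex. In a tree, linear time suffices: the change of the
objective across an edge is determined by the weights on the two sides of
that edge, and all these weights are subtree sums.

Median graphs are a common generalization of trees and hypercubes, and they
are the 1-skeleta of CAT(0) cube complexes~\cite{Ch}. Their edges fall into
parallelism classes, called $\Theta$-classes, each of which cuts the graph
into two halfspaces. As in a tree, the weights of the halfspaces determine
the objective. The difficulty is to find the classes and these weights
without listing the halfspaces, whose total size can be quadratic.

B\'en\'eteau, Chalopin, Chepoi, and Vax\`es~\cite{BCCV} did this in $O(m)$
time. They first prove that in any LexBFS ordering of a median graph,
adjacent vertices have adjacent parents (the \emph{fellow traveler
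property}). That proof has two nested minimal counterexamples and involves
more than twenty vertices. They deduce the $\Theta$-classes from this
property, weigh the halfspaces by contracting peripheral halfspaces one
after another, and locate the median by the majority rule.

\subsection*{Our results and motivation}
We prove that the $\Theta$-classes and the median of a median graph can be
computed in $O(m)$ time (Theorems~\ref{t:theta} and~\ref{t:median}) without
LexBFS, contractions, or the majority rule. Represent a vertex by the set
of classes that separate it from a basepoint, and number the classes in the
order in which a breadth first search meets them. Then deleting the largest
element of such a set gives the set of a neighbor, which we take as the
parent. The sets need not be stored, because the largest element of a union
is the larger of two largest elements. This is Lemma~\ref{l:key}, and it
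carries the whole argument. Every halfspace avoiding the basepoint turns
out to be a disjoint union of rooted subtrees of the resulting tree, so the
algorithm for trees applies almost unchanged. The proof for the median set
consists of Section~\ref{s:facts}, Lemmas~\ref{l:roots} and~\ref{l:key},
and Section~\ref{s:median}.

We also recover the two other principal theorems of~\cite{BCCV}. The fellow
traveler property of all LexBFS orderings (Theorem~\ref{t:lex}) follows by
induction on a single halfspace. The algorithm for cube complexes
(Theorem~\ref{t:complex}) follows by projecting the complex onto the box of
coordinatewise medians. The only outside result used in our proofs is
linear time weighted selection, in Section~\ref{s:complex}.

\subsection*{Related work}
The majority rule for median graphs is due to Bandelt and
Barth\'elemy~\cite{BaBa} and to Soltan and Chepoi~\cite{SoCh}.
Before~\cite{BCCV}, the best bound for the $\Theta$-classes was
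$O(m\log n)$~\cite{HIK}. Later algorithms, such as~\cite{BDH}, quote the
linear bound from~\cite{BCCV}, and we know of no other proof of it. Several
ideas of~\cite{BCCV} are kept here: a new class is recognized at a vertex
with one predecessor, classes are propagated along fellow traveling
parents, and the continuous problem is split into one weighted median
problem per class, with the output read from a subgraph of the input graph.

Our tree comes from lattice theory. The representation of vertices by sets
goes back to Birkhoff~\cite{Bi} for distributive lattices; for pointed
median graphs see~\cite{BaCo}. In a distributive lattice, the paths of our
tree are the increasing chains of Stanley's edge labeling~\cite{St}. Up to
duality, the tree is then the \emph{ideal tree} of Habib and
Nourine~\cite{HaNo}, who compute it in linear time for such lattices.
Kaski, Kohonen, and Westerb\"ack~\cite{KKW} use increasing chains to sum
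weights over all principal ideals of a lattice with one addition per edge.
Thus the tree itself is an old idea. Our contribution is to extract it from
an unlabeled median graph in one pass, and to use it in place of LexBFS and
peripheral contractions.

\section{Preliminaries}

Graphs are finite, simple, connected, and given by adjacency lists. The
graph $G=(V,E)$ has $n$ vertices and $m\ge 1$ edges, so $n\le m+1$. We
write $d$ for its distance and
$I(u,v)=\{x: d(u,x)+d(x,v)=d(u,v)\}$ for its intervals. The graph is
\emph{median} if $I(x,y)\cap I(y,z)\cap I(z,x)$ consists of exactly one
vertex $\med(x,y,z)$ for all $x,y,z\in V$. A set is \emph{convex} if it
contains the interval between any two of its vertices. A nonempty convex
set of a median graph inherits distances and intervals, and so induces a
median graph. A \emph{square} is a 4-cycle. The \emph{$\Theta$-classes}
$E_1,\dots,E_q$ are the classes of the smallest equivalence relation on $E$
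in which opposite edges of each square are equivalent.

Fix a \emph{basepoint} $v_0$. The \emph{level} of $v$ is $d(v_0,v)$, and
the \emph{predecessors} of $v$ are its neighbors on the preceding level.
They form a set $\Lambda(v)$. A breadth first search (BFS) finds all these
sets in $O(m)$ time and lists the vertices level by level.

For nonnegative vertex weights $w$, the \emph{median function} is
$F_w(v)=\sum_{x\in V}w(x)d(v,x)$, and the \emph{median set} $\Med_w(G)$ is
the set of its minimizers. We put $w(X)=\sum_{x\in X}w(x)$. As
in~\cite{BCCV}, arithmetic operations and comparisons have unit cost.

\section{Facts about median graphs}\label{s:facts}

Throughout, $G$ is a median graph. For an edge $uv$, let
$W(u,v)=\{x:d(x,u)<d(x,v)\}$. We need one classical fact~\cite{Dj,Mu},
which is proved from the definition in the Appendix.

\begin{lemma}[Halfspaces]\label{l:half}
$G$ is bipartite. All edges $uv$ of a class $E_i$ define the same partition
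$\{W(u,v),W(v,u)\}$ of $V$, and $E_i$ is the set of edges between its two
parts. The distance between two vertices is the number of classes whose
partitions separate them.
\end{lemma}

The two parts are the \emph{halfspaces} of $E_i$. Let $H_i$ be the one
avoiding $v_0$, and put
\[
S(v)=\{i: v\in H_i\},\qquad \cS=\{S(v):v\in V\}.
\]
Then $S(v_0)=\varnothing$ and
\begin{equation}\label{e:dist}
d(u,v)=|S(u)\sd S(v)|.
\end{equation}
In particular, a vertex is determined by its set. A vertex $u$ is a
predecessor of $v$ exactly when $S(u)=S(v)\setminus\{i\}$ for some
$i\in S(v)$, and in that case $uv\in E_i$. Also, $x\in I(u,v)$ if and only
if $S(u)\cap S(v)\subseteq S(x)\subseteq S(u)\cup S(v)$. Hence halfspaces
and intervals are convex, and $S(\med(x,y,z))$ consists of the indices
lying in at least two of $S(x),S(y),S(z)$.

\begin{lemma}[Intersections and unions]\label{l:closed}
For all vertices $x,y$ we have $S(x)\cap S(y)\in\cS$. If
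$S(x),S(y)\subseteq S(z)$ for some vertex $z$, then also
$S(x)\cup S(y)\in\cS$.
\end{lemma}

\begin{proof}
These are the sets of $\med(v_0,x,y)$ and $\med(x,y,z)$.
\end{proof}

The intersection of all members of $\cS$ containing $i$ is therefore the
set of a vertex $r_i$, the \emph{root} of $H_i$. Thus
\begin{equation}\label{e:root}
i\in S(v)\iff S(r_i)\subseteq S(v).
\end{equation}

\section{Computation of the $\Theta$-classes}\label{s:theta}

\subsection{$\Theta$-classes via BFS}
The roots are easy to recognize (compare~\cite[Lemma~4.1]{BCCV}).

\begin{lemma}\label{l:roots}
The roots $r_1,\dots,r_q$ are distinct, and they are exactly the vertices
with one predecessor.
\end{lemma}

\begin{proof}
The vertex $r_i\neq v_0$ has a predecessor. By~\eqref{e:root}, any such
predecessor has the set $S(r_i)\setminus\{i\}$. So it is unique, and $r_i$
determines $i$. Conversely, suppose that $v$ is not a root, and let
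$u\in\Lambda(v)$ with $uv\in E_i$. Since $S(r_i)\subsetneq S(v)$, the first
step from $v$ on a shortest path to $r_i$ leads to a predecessor in $H_i$.
This predecessor differs from $u$.
\end{proof}

Run any BFS from $v_0$, and number the classes so that it visits their
roots in the order $r_1,\dots,r_q$. Define the \emph{label} of a vertex by
\[
\lambda(v)=\max S(v),\qquad \lambda(v_0)=0.
\]
If $j\in S(r_i)$ and $j\ne i$, then $S(r_j)\subsetneq S(r_i)$, so $r_j$ is
on a lower level than $r_i$ and $j<i$. Hence $\lambda(r_i)=i$.

\begin{lemma}\label{l:key}
Let $v\neq v_0$.
\begin{enumerate}
\item[(a)] If $|\Lambda(v)|\ge2$, then
$\lambda(v)=\max\{\lambda(u):u\in\Lambda(v)\}$.
\item[(b)] There is a predecessor $f(v)$ of $v$ with
$S(f(v))=S(v)\setminus\{\lambda(v)\}$. Its label is smaller than
$\lambda(v)$, and every other predecessor of $v$ has label $\lambda(v)$.
\end{enumerate}
\end{lemma}

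\begin{proof}
(a) Two distinct predecessors $u,u'$ omit different elements of $S(v)$, so
$S(v)=S(u)\cup S(u')$.

(b) For each $j\in S(v)\setminus\{\lambda(v)\}$, the set $S(r_j)$ is
contained in $S(v)$ and has largest element $j<\lambda(v)$. The union of
these sets is therefore $S(v)\setminus\{\lambda(v)\}$, and it belongs to
$\cS$ by Lemma~\ref{l:closed} (the empty union is $S(v_0)$). The set of any
other predecessor still contains $\lambda(v)$.
\end{proof}

By Lemmas~\ref{l:roots} and~\ref{l:key}, Algorithm~\ref{a:labels} computes
$\lambda$ and $f$. It takes $O(m)$ time.

\begin{algorithm}[ht]
\caption{Labels and parents}\label{a:labels}
\DontPrintSemicolon
\KwData{A median graph $G$ and a basepoint $v_0$}
\KwResult{The number $q$ and the maps $\lambda$ and $f$}
Run a BFS from $v_0$; \ $q\leftarrow0$; \ $\lambda(v_0)\leftarrow0$\;
\ForEach{$v\ne v_0$ in BFS order}{
  \lIf{$|\Lambda(v)|=1$}{$q\leftarrow q+1$; \ $\lambda(v)\leftarrow q$}
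  \lElse{$\lambda(v)\leftarrow\max\{\lambda(u):u\in\Lambda(v)\}$}
  $f(v)\leftarrow$ the predecessor of $v$ with the smallest label\;
}
\end{algorithm}

The edges $f(v)v$ form a spanning tree $T$ rooted at $v_0$, and the class
of $f(v)v$ is $E_{\lambda(v)}$. Section~\ref{s:median} needs nothing more.
The classes of the remaining edges follow at once.

\begin{theorem}[{\cite[Theorem~4.8]{BCCV}}]\label{t:theta}
All $\Theta$-classes of a median graph can be found in $O(m)$ time and
space.
\end{theorem}

\begin{proof}
Let $u\in\Lambda(v)\setminus\{f(v)\}$. By Lemma~\ref{l:key}(b), the sets of
$f(u)$ and $f(v)$ arise from $S(u)$ and $S(v)$ by deleting the same element
$\lambda(u)=\lambda(v)$. So $f(u)$ is a predecessor of $f(v)$, and the edge
$f(u)f(v)$ is in the class of $uv$.

Process the vertices $x$ in BFS order, using one array $A$ indexed by $V$.
For each $y\in\Lambda(x)$, store the class of $yx$ in $A[y]$; this class
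was found when $f(x)$ was processed. Then, for each child $v$ of $x$ in
$T$, put $xv$ in $E_{\lambda(v)}$, and for each other $u\in\Lambda(v)$ put
$uv$ in the class $A[f(u)]$. Every list of predecessors is read twice.
\end{proof}

\subsection{The fellow traveler property of LexBFS}
This subsection is not used in the rest of the paper. Call a linear order
$<$ on $V$ \emph{lexicographic} if it lists the vertices level by level,
starting from $v_0$, and satisfies the following condition.
\begin{enumerate}
\item[(L)] If $x,y$ are on the same level and $\Lambda(x)\ne\Lambda(y)$,
then $x<y$ if and only if the first vertex of $\Lambda(x)\sd\Lambda(y)$
belongs to $\Lambda(x)$.
\end{enumerate}
LexBFS~\cite{RTL} is the BFS that chooses between two vertices by applying
this rule to their sets of visited neighbors. In a bipartite graph these
sets are $\Lambda(x)$ and $\Lambda(y)$ at the moment when the first of
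$x,y$ is chosen. So every LexBFS ordering is lexicographic. The
\emph{parent} $\pi(v)$ of $v\ne v_0$ in the order $<$ is the first vertex
of $\Lambda(v)$.

\begin{theorem}[{\cite[Theorem~4.5]{BCCV}}]\label{t:lex}
In a lexicographic order of a median graph, $\pi(u)$ and $\pi(v)$ are
adjacent whenever $uv$ is an edge and $u,v\ne v_0$.
\end{theorem}

\begin{proof}
We use induction on $n$. Let $u\in\Lambda(v)$. The interval $I(v_0,v)$ is
convex and contains all predecessors of its vertices. Restricting to it
preserves (L) and the parents, so we may assume that $S(x)\subseteq S(v)$
for all $x\in V$.

Let $r$ be the first vertex of level 1, with $S(r)=\{c\}$, and let $H=H_c$.
Then $v\in H$. Every vertex of $H\setminus\{r\}$ has a predecessor in $H$,
namely its first step towards $r$. No vertex outside $H$ has one. By (L)
and induction on the level,
\begin{equation}\label{e:first}
\text{on each level, the vertices of $H$ precede all other vertices.}
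\end{equation}
In the median graph $H$ with basepoint $r$, the levels are those of $G$
shifted by one, and the predecessor sets are $\Lambda(x)\cap H$. If two
such sets on one level differ, then by~\eqref{e:first} the first vertex of
$\Lambda(x)\sd\Lambda(y)$ is in $H$. Hence $<$ restricts to a lexicographic
order of $H$, with the same parents on $H\setminus\{r\}$. If
$u\in H\setminus\{r\}$, the induction hypothesis applies. If $u=r$, then
$\pi(v)=r$ and $\pi(u)=v_0$ are adjacent.

It remains to treat $u\notin H$, that is, $S(v)=S(u)\cup\{c\}$. By
Lemma~\ref{l:closed}, each $x\notin H$ has a neighbor $x'$ with
$S(x')=S(x)\cup\{c\}$, and each $y\in H$ arises in this way from the vertex
with set $S(y)\cap S(u)$. Therefore
\[
\Lambda(x')=\{z':z\in\Lambda(x)\}\cup\{x\}.
\]
We claim that $x<y$ implies $x'<y'$ for $x,y\notin H$ on the same level,
and argue by induction on that level. If $\Lambda(x)=\Lambda(y)$, then
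$\Lambda(x')\sd\Lambda(y')=\{x,y\}$, whose first vertex $x$ lies in
$\Lambda(x')$. Otherwise the first vertex $z$ of $\Lambda(x)\sd\Lambda(y)$
lies in $\Lambda(x)$. By induction and~\eqref{e:first}, the first vertex of
$\Lambda(x')\sd\Lambda(y')$ is then $z'\in\Lambda(x')$. In both cases (L)
gives $x'<y'$.

Since $v=u'$ and $u\ne v_0$, the claim and~\eqref{e:first} give
$\pi(v)=\pi(u)'$, which is adjacent to $\pi(u)$.
\end{proof}

\section{The median of $G$}\label{s:median}

\subsection{The weights of the halfspaces}
For a vertex $v$, let $T_v$ consist of $v$ and its descendants in $T$.

\begin{lemma}\label{l:subtrees}
$H_i$ is the disjoint union of the sets $T_v$ with $\lambda(v)=i$.
\end{lemma}

\begin{proof}
Along the path $x,f(x),f(f(x)),\dots,v_0$, the elements of $S(x)$ are
deleted one at a time, and the element deleted at a vertex is its label. So
this path contains exactly one vertex of label $i$ if $x\in H_i$, and none
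otherwise.
\end{proof}

\subsection{The median $\Med_w(G)$}
By~\eqref{e:dist}, the step from $f(v)$ to $v$ decreases the distance to
each vertex of $H_{\lambda(v)}$ by one, and increases the distance to each
other vertex by one. Also $d(v_0,x)=|S(x)|$. Hence
\begin{equation}\label{e:F}
F_w(v_0)=\sum_{i=1}^q w(H_i),\qquad
F_w(v)=F_w(f(v))+w(V)-2w(H_{\lambda(v)}).
\end{equation}

\begin{algorithm}[ht]
\caption{The median set}\label{a:median}
\DontPrintSemicolon
\KwData{The weights $w$ and the output of Algorithm~\ref{a:labels}}
\KwResult{$\Med_w(G)$}
$t(v)\leftarrow w(v)$ for all $v$; \ $h(i)\leftarrow0$ for all $i$\;
\ForEach{$v\ne v_0$ in reverse BFS order}{
  $h(\lambda(v))\leftarrow h(\lambda(v))+t(v)$; \
  $t(f(v))\leftarrow t(f(v))+t(v)$\;
}
$F(v_0)\leftarrow h(1)+\dots+h(q)$\;
\ForEach{$v\ne v_0$ in BFS order}{
  $F(v)\leftarrow F(f(v))+t(v_0)-2h(\lambda(v))$\;
}
\Return{the vertices minimizing $F$}
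\end{algorithm}

When the first loop of Algorithm~\ref{a:median} reaches $v$, we have
$t(v)=w(T_v)$. After this loop, $t(v_0)=w(V)$, and $h(i)=w(H_i)$ by
Lemma~\ref{l:subtrees}. The second loop then computes $F=F_w$
by~\eqref{e:F}. Since $q<n$, the algorithm takes $O(n)$ time. Together with
Algorithm~\ref{a:labels}, this proves the main theorem.

\begin{theorem}[{\cite[Theorem~5.5]{BCCV}}]\label{t:median}
For a median graph $G$ with nonnegative vertex weights $w$, the set
$\Med_w(G)$, and indeed all values of $F_w$, can be found in $O(m)$ time.
\end{theorem}

\begin{remark}
The sum of $w(u)w(v)d(u,v)$ over unordered pairs (the Wiener index) equals
$\frac12\sum_v w(v)F_w(v)$, so it is also obtained in $O(m)$ time. Running
Algorithm~\ref{a:median} with all the weight on one vertex gives a row of
the distance matrix in $O(n)$ time, and thus the whole matrix in $O(n^2)$
time. Both bounds appear in~\cite{BCCV}.
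\end{remark}

\section{The median problem in the cube complex of $G$}\label{s:complex}

\subsection{The main result}
The \emph{cube complex} $\G$ is obtained by filling each hypercube subgraph
of $G$ with a solid unit cube. It carries the intrinsic $\ell_1$-metric
$d_1$. Given a finite nonempty set $P\subset\G$ of \emph{terminals} with
positive weights $w$, we seek the set $\Med_w(\G)$ of minimizers of
$F_w(x)=\sum_{p\in P}w(p)d_1(x,p)$ over $\G$.

The input and output are as in~\cite{BCCV}. A point $p$ is described in
\emph{local coordinates}: a corner $v(p)$ of the smallest cube containing
$p$, the neighbors of $v(p)$ in this cube, and the coordinates of $p$ along
the corresponding edges. The input consists of $G$ and of the weighted
terminals, whose descriptions have total size $\delta$. Cutting $\G$ along
the coordinate hyperplanes through the terminals gives a box complex $\hG$.
We shall see that $\Med_w(\G)$ is a subcomplex of $\hG$. The output is its
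1-skeleton $\wM$, with the vertices in local coordinates.

\begin{theorem}[{\cite[Theorem~6.1]{BCCV}}]\label{t:complex}
The graph $\wM$ and the local coordinates of its vertices can be found in
$O(m+\delta)$ time.
\end{theorem}

\subsection{Coordinates on $\G$}
Identify each vertex $v$ with the characteristic vector of $S(v)$. Parallel
edges of a cube change the same coordinate, and distinct edges at a vertex
change distinct coordinates. So $\G$ is the union of those faces of
$[0,1]^q$ whose corners all belong to $V$. A \emph{rounding} of
$x\in[0,1]^q$ replaces each $x_i$ by $\lfloor x_i\rfloor$ or
$\lceil x_i\rceil$. The roundings are the corners of the smallest face
containing $x$. Hence $x\in\G$ if and only if all its roundings are in $V$.

A \emph{clause} is a condition ``$x_i=a$ or $x_j=b$'', where $i\ne j$ and
$a,b\in\{0,1\}$. It is \emph{valid} if every vertex of $G$ satisfies it.
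The next lemma is standard; see~\cite{Sch} for clauses and~\cite{vdV} for
the metric.

\begin{lemma}\label{l:clauses}
$\G$ is the set of points of $[0,1]^q$ satisfying all valid clauses, and
$d_1(x,y)=\sum_i|x_i-y_i|$ for $x,y\in\G$.
\end{lemma}

\begin{proof}
A point satisfies a clause if and only if all its roundings do. For the
first assertion it thus suffices to show that a point $z\in\{0,1\}^q$
satisfying all valid clauses is in $V$. We show that for every set $J$ of
coordinates, some vertex agrees with $z$ on $J$. For $|J|\le1$ this holds
because each coordinate takes both values on $V$. For $|J|=2$ it holds
because otherwise $z$ would violate a valid clause. For $|J|\ge3$, choose
three elements of $J$, apply induction to $J$ minus each of them, and take
the median of the three resulting vertices.

Extend $\med$ to $[0,1]^q$ coordinatewise. Among three points satisfying a
clause, two satisfy the same alternative, and then so does their median.
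Hence $\G$ is closed under $\med$. Given $x,y\in\G$, round them to vertices
$u,v$ as follows: round $x_i$ down and $y_i$ up if $x_i\le y_i$, and do the
opposite otherwise. A shortest path $\gamma$ of $G$ from $u$ to $v$ is
monotone in each coordinate. So is $s\mapsto\med(x,y,\gamma(s))$, which is
a piecewise linear path in $\G$ from $x$ to $y$. Its length is
$\sum_i|x_i-y_i|$, and no path is shorter.
\end{proof}

\subsection{The box of medians}
By Lemma~\ref{l:clauses}, $F_w(x)=\sum_i\sum_{p\in P}w(p)|x_i-p_i|$. The
$i$th inner sum is minimized exactly when $x_i$ is a \emph{weighted median}
of the numbers $p_i$, meaning that the terminals with $p_i<x_i$ and those
with $p_i>x_i$ each weigh at most $w(P)/2$. These values form an interval
$[\alpha_i,\beta_i]$. Its ends are among the $p_i$, and no $p_i$ lies in
its interior. Let
\[
B=\prod_{i=1}^q[\alpha_i,\beta_i],
\]
and let $g:[0,1]^q\to B$ move each coordinate $x_i$ to the nearest point of
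$[\alpha_i,\beta_i]$.

\begin{lemma}\label{l:box}
$g(\G)\subseteq\G$, and $\Med_w(\G)=\G\cap B$.
\end{lemma}

\begin{proof}
Let $x\in\G$, and let ``$x_i=a$ or $x_j=b$'' be a valid clause. Every
terminal satisfies it, so the sets $\{p:p_i=a\}$ and $\{p:p_j=b\}$ cover
$P$. If one of them, say the first, weighs more than $w(P)/2$, then
$\alpha_i=\beta_i=a$ and $g(x)_i=a$. Otherwise both weigh exactly $w(P)/2$.
Then $a\in[\alpha_i,\beta_i]$ and $b\in[\alpha_j,\beta_j]$, so $g$
preserves whichever alternative $x$ satisfies. Thus $g(x)\in\G$ by
Lemma~\ref{l:clauses}. In particular $\G\cap B\ne\varnothing$. Since $B$ is
the set of minimizers of the above expression for $F_w$ on $[0,1]^q$, the
second assertion follows.
\end{proof}

A cube of $\G$ that meets $B$ does so in a face of $B$, and this face is a
cell of $\hG$. So $\Med_w(\G)$ is a subcomplex of $\hG$, and $\wM$ consists
of the corners and edges of $B$ that lie in $\G$. Put
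\[
C=\{z\in\{0,1\}^q: z_i=\lfloor\alpha_i\rfloor
\text{ whenever }\alpha_i=\beta_i\}.
\]

\begin{lemma}\label{l:iso}
The map $g$ is an isomorphism from the subgraph of $G$ induced by $V\cap C$
onto $\wM$. Each $z\in C$ is a rounding of $g(z)$.
\end{lemma}

\begin{proof}
If $\alpha_i<\beta_i$, then $g$ sends the values $0$ and $1$ of the $i$th
coordinate to $\alpha_i<1$ and $\beta_i>0$. So each $z\in C$ is a rounding
of $g(z)$, and $g$ is a bijection from $C$ to the corners of $B$ that
preserves the set of coordinates in which two points differ. If $z\in V$,
then $g(z)\in\G$ by Lemma~\ref{l:box}. If $g(z)\in\G$, then its rounding
$z$ is in $V$. Finally, two vertices of $V\cap C$ are adjacent exactly when
their images are the ends of an edge of $B$. That edge is the image of an
edge of $G$, so it lies in $\G$.
\end{proof}

\subsection{The algorithm}
We use the fact that the least and the greatest weighted median of $k$
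numbers can be found in $O(k)$ time (see~\cite{BFPRT}
and~\cite[Problem~9-2]{CLRS}).

\begin{proof}[Proof of Theorem~\ref{t:complex}]
Compute the $\Theta$-classes and group the terminals by $v(p)$. For each
vertex $v$ in turn, store the classes of its edges in an array indexed by
their other ends, and translate the terminals with $v(p)=v$. A local
coordinate $s$ along an edge of $E_i$ gives $p_i=s$ if this edge leads to a
higher level, and $p_i=1-s$ otherwise. In all other coordinates $p$ agrees
with $v$. This yields, for each $i$, the list $P_i$ of terminals with
$0<p_i<1$.

Place the weight of each terminal $p$ on $v(p)$, and weigh the halfspaces
by Algorithm~\ref{a:median}. The weight of $\{p:p_i=1\}$ is that of $H_i$
minus that of the terminals $p\in P_i$ with $v(p)\in H_i$. The remaining
weight outside $P_i$ has $p_i=0$. Thus $\alpha_i$ and $\beta_i$ are found
from at most $|P_i|+2$ weighted numbers. All this takes $O(m+\delta)$ time.

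Let $N(v)$ be the number of conditions in the definition of $C$ that $v$
violates. Compute $N(v_0)$ directly. Since $v$ and $f(v)$ differ only in
the coordinate $\lambda(v)$, each further value $N(v)$ is obtained from
$N(f(v))$ in constant time. This gives $V\cap C=\{v:N(v)=0\}$, and hence
$\wM$ by Lemma~\ref{l:iso}. By the same lemma, each $v\in V\cap C$ is a
corner of the smallest cube containing $g(v)$. The edges of this cube at
$v$ are the edges at $v$ whose class $E_i$ has $0<g(v)_i<1$, and the
corresponding local coordinates are $|g(v)_i-v_i|$. They are found in
$O(\deg v)$ time, for a total of $O(m)$.
\end{proof}

\appendix
\section{Proof from Section~\ref{s:facts}}

\begin{proof}[Proof of Lemma~\ref{l:half}]
For an edge $uv$ and any vertex $z$, the median $\med(z,u,v)$ is $u$ or
$v$, so $d(z,u)$ and $d(z,v)$ differ by one. Hence $G$ is bipartite, and
$W(u,v)$ and $W(v,u)$ partition $V$.

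Let $uvyx$ be a square. If $z\in W(u,v)\cap W(y,x)$, then
\[
d(z,u)+1=d(z,v)\le d(z,y)+1=d(z,x)\le d(z,u)+1.
\]
Equality holds throughout, so both $u$ and $y$ are medians of $z,v,x$,
which is impossible. Thus $W(u,v)\subseteq W(x,y)$, and by symmetry these
sets are equal. It follows that all edges of a $\Theta$-class define the
same partition, and so each of them joins its two parts.

Conversely, let $uv$ and $xy$ be edges with $x\in W(u,v)$ and
$y\in W(v,u)$. Then
\[
d(u,x)+1=d(v,x)\le d(v,y)+1=d(u,y)\le d(u,x)+1,
\]
so $d(u,x)=d(v,y)=k$ and $d(v,x)=d(u,y)=k+1$ for some $k$. We show by
induction on $k$ that $xy$ is in the class of $uv$. For $k=0$ the edges
coincide. Otherwise let $x_1$ be a neighbor of $x$ with $d(u,x_1)=k-1$.
Then $d(v,x_1)=k=d(v,y)$ and $d(x_1,y)=2$. Hence $y_1=\med(v,x_1,y)$ is
adjacent to $x_1$ and $y$, with $d(v,y_1)=k-1$ and therefore $d(u,y_1)=k$.
By induction $x_1y_1$ is in the class of $uv$, and it is opposite to $xy$
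in the square $xyy_1x_1$.

Finally, let $x_0x_1\dots x_\ell$ be a shortest path. The partition of its
edge $x_jx_{j+1}$ separates $x_0,\dots,x_j$ from $x_{j+1},\dots,x_\ell$. So
the edges of the path belong to $\ell$ distinct classes, each of which
separates $x_0$ from $x_\ell$. A class with no edge on the path does not
separate them.
\end{proof}

\end{document}
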